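\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathcal{SL}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cub}{\operatorname{Cub}}
\newcommand{\de}{\delta}
\newcommand{\oL}{\overline{L}}
\newcommand{\oG}{\overline{G}}

\begin{document}
\title[String links up to $2n$-moves and self $C_k$-equivalence]{Classification of string links\\ up to $2n$-moves and self $C_k$-equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n$ be prime to $(2k-1)!$. Two string links are related by $2n$-moves, self $C_k$-moves and concordance exactly when their Milnor invariants with each index appearing at most $k$ times agree modulo $n$. Without concordance, a complete set of invariants is given by a class of $\Z/n$-valued finite type invariants. Both statements fail for every other $n$. The case $k=1$ of the first statement is the link-homotopy theorem of Miyazawa, Wada and Yasuhara. We also show that links which are $2n$-move equivalent for all $n$ are $C_q$-equivalent for all $q$.
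\end{abstract}

\maketitle

\section{Introduction}

The invariants of J.~Milnor~\cite{M54,M57} take their simplest form on string links, where N.~Habegger and X.-S.~Lin~\cite{HL} showed them to be well-defined integers $\mu_\sigma(I)$, one for each sequence $I$ of component indices. Let $r(I)$ be the largest number of times that an index occurs in $I$. The invariants with $r(I)=1$ determine a string link up to link-homotopy~\cite{HL}. Those with $r(I)\leq k$ are preserved by concordance~\cite{S,Casson} and by {\em self $C_k$-moves}~\cite{FY}, that is, $C_k$-moves~\cite{G,H} all of whose strands lie in one component. Self $C_1$-moves generate link-homotopy, and the relation becomes finer as $k$ grows.

Up to self $C_k$-moves and concordance, string links were classified by A.~Yasuhara~\cite{Y} for $k=2$, and by J.-B.~Meilhan and Yasuhara~\cite{MY10} for $k=3$ and two components. For general $k$, J.~Conant, R.~Schneiderman and P.~Teichner~\cite{CST} characterized the links that are trivial up to a twisted version of this relation; see~\cite{AMY} for the welded case. Much less is known without concordance. Already for ordinary $C_q$-moves, the classification of string links by finite type invariants of degree $<q$ is a conjecture of M.~Goussarov and K.~Habiro~\cite[Conjecture 6.13]{H}.

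A {\em $2n$-move} inserts or deletes $n$ full twists in two parallel strands, with arbitrary orientations. H.~A.~Miyazawa, K.~Wada and Yasuhara~\cite[Theorem 1.1]{MWY} proved that the residues modulo $n$ of the $\mu(I)$ with $r(I)=1$ classify string links up to $2n$-moves and link-homotopy, and they gave welded analogues in~\cite{MWY2}. In this paper we extend their theorem to every $k$, with and without concordance, and determine exactly for which $n$ the extension holds. Throughout, string links have $m\geq2$ components.

\begin{theorem}\label{th-self}
Let $n$ and $k$ be positive integers with $\gcd(n,(2k-1)!)=1$, and let $\sigma$ and $\sigma'$ be $m$-component string links.
\begin{enumerate}
\item $\sigma$ and $\sigma'$ are related by $2n$-moves, self $C_k$-moves and concordance if and only if $\mu_\sigma(I)\equiv\mu_{\sigma'}(I)\pmod n$ for all $I$ with $r(I)\leq k$.
\item $\sigma$ and $\sigma'$ are related by $2n$-moves, self $C_k$-moves and isotopy if and only if $v(\sigma)=v(\sigma')$ for all $k$-repeating invariants $v$ with values in $\Z/n$.
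\end{enumerate}
If $\gcd(n,(2k-1)!)\neq1$, then both classifications fail for every $m\geq2$.
\end{theorem}

\noindent
Here we call $v$ {\em $k$-repeating} if, for each nonempty set $S$ of components, it vanishes on the singular string links with $k|S|$ double points, all formed by components in $S$. Such invariants are of finite type, and they include the $\mu(I)$ with $r(I)\leq k$ (Proposition~\ref{prop-milnor}). The condition on $n$ does not involve $m$. For $k=1$ it is empty and concordance implies link-homotopy, so that (1) becomes \cite[Theorem 1.1]{MWY}.

Theorem~\ref{th-self} is a special case of the next one. Write $[m]=\{1,\ldots,m\}$. A {\em bound} is a function $f$ from the nonempty subsets of $[m]$ to the positive integers such that $f(S)\leq f(S')$ for $S\subset S'$, and $f(\{i,j\})\leq f(\{i\})+f(\{j\})$. Put
\[
\nu(f)=\max_{i\neq j}f(\{i,j\})-1 .
\]
A {\em $C_e^S$-move} is a $C_e$-move whose strands lie in components indexed by $S$. The {\em $(2n+f)$-equivalence} is generated by isotopy, $2n$-moves and the $C^S_{f(S)}$-moves for all $S$. Adding concordance gives the {\em $(2n+f)$-concordance}. A sequence $I$ is {\em $f$-bounded} if, for each $S$, the number $r_S(I)$ of its terms lying in $S$ is at most $f(S)$. Invariants {\em of type $f$} are defined like $k$-repeating ones, with $f(S)$ in place of $k|S|$.

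\begin{theorem}\label{th-main}
For a bound $f$ and a positive integer $n$, the following are equivalent.
\begin{enumerate}
\item $\gcd(n,\nu(f)!)=1$.
\item Two string links are $(2n+f)$-concordant if and only if their invariants $\mu(I)$ are congruent modulo $n$ for all $f$-bounded $I$.
\item Two string links are $(2n+f)$-equivalent if and only if they share all $\Z/n$-valued invariants of type $f$.
\end{enumerate}
\end{theorem}

The bound $f(S)=k|S|$ gives Theorem~\ref{th-self}. The constant bound $f=q$ gives the ordinary $C_q$-moves. In that case (2) provides a converse to \cite[Proposition 3.4]{MWY}, by which $2p$-moves preserve modulo a prime $p$ the Milnor invariants of length $\leq p$, and (3) is a form of the Goussarov--Habiro conjecture modulo $n$. The closest earlier result to (3) is due to G.~Massuyeau~\cite{Ma}, who described the information in the finite type invariants of a given degree with values in a field by means of dimension subgroups. In (3) the modulus may be composite, and its prime factors may be much smaller than the degrees involved, which reach $km-1$ in Theorem~\ref{th-self}. We do not classify string links when (1) fails.

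For $a=(a_1,\ldots,a_m)\in\Z^m$, let $W(a)$ be the rank of the multidegree $a$ part of the free Lie ring on $m$ generators (zero if some $a_i<0$). We call $a\in\Z_{\geq0}^m$ {\em $f$-bounded} if $\sum_{i\in S}a_i\leq f(S)$ for all $S$, and {\em mixed} if it has at least two nonzero entries. Let $e_1,\ldots,e_m$ be the standard basis of $\Z^m$.

\begin{corollary}\label{cor-group}
Suppose that $\gcd(n,\nu(f)!)=1$. The $(2n+f)$-equivalence classes form a finite nilpotent group generated by elements of order dividing $n$. Its quotient by concordance has order $n^{s(f)}$, where
\[
s(f)=\sum_{a}\Bigl(\sum_{i=1}^mW(a-e_i)-W(a)\Bigr)
\]
and $a$ runs over the mixed $f$-bounded vectors.
\end{corollary}

\noindent
For example, when $m=3$ and $f(S)=k|S|$, this order is $n^4$ for $k=1$, as in \cite[Corollary 1.2]{MWY}, and $n^{17}$ for $k=2$.

For links in $S^3$ we obtain the following.

\begin{corollary}\label{cor-trivial}
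Suppose that $\gcd(n,\nu(f)!)=1$. The closure of a string link $\sigma$ is $(2n+f)$-concordant to the trivial link if and only if $\mu_\sigma(I)\equiv0\pmod n$ for all $f$-bounded $I$.
\end{corollary}

Motivated by a question of R.~H.~Fox~\cite{Fox}, the authors of~\cite{MWY} asked how much of a link is determined by its $2n$-move equivalence classes for all $n$. They recovered the link-homotopy class of a string link, and the link-homotopical triviality of a link~\cite[Corollary 1.4]{MWY}. Our methods give more.

\begin{theorem}\label{th-fox}
If two links, or two string links, are $2n$-move equivalent for every $n$, then they are $C_q$-equivalent for every $q$. In particular, they are self $C_k$-equivalent for every $k$.
\end{theorem}

\section{Preliminaries}\label{sec-prelim}

This section fixes notation and collects the group theory that we need.

\subsection{String links and Milnor $\mu$-invariants}
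Let $\SL(m)$ be the monoid of isotopy classes of $m$-component string links in $\mathbb{D}^2\times[0,1]$, with stacking product $*$ and unit $\one_m$. We write $A_{ij}=A_{ji}$ for the standard pure braid generators.

In each nilpotent quotient of the group of $\sigma$, the preferred longitude of the $l$th component is a word $\lambda_l$ in the bottom meridians $\alpha_1,\ldots,\alpha_m$. Let $E$ be the Magnus expansion $\alpha_i\mapsto1+X_i\in\Z\langle\langle X_1,\ldots,X_m\rangle\rangle$. Then $\mu_\sigma(j_1\ldots j_dl)$ is the coefficient of $X_{j_1}\cdots X_{j_d}$ in $E(\lambda_l)$. Milnor's algorithm~\cite{M57} (see \cite[Section 2.2]{MWY}) computes $E(\lambda_l)$ from a diagram as follows. Color every arc of the $i$th component by $1+X_i$. To a passage under an arc of color $b$, at a crossing of sign $\pm1$, attach the factor $b^{\pm1}$. Recolor each arc of the $i$th component by $v^{-1}(1+X_i)v$, where $v$ is the product of the factors preceding the arc, and repeat. The colors converge degree by degree. In the limit, $E(\lambda_l)$ is $(1+X_l)^{-w}$ times the product of all factors along the $l$th component, where $w$ is the writhe of that component.

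If the invariants of $\omega$ of length $\leq d$ vanish, then
\begin{equation}\label{eq-add}
\mu_{\sigma*\omega}(I)=\mu_\sigma(I)+\mu_\omega(I)\qquad(|I|=d+1)
\end{equation}
for every $\sigma$; see \cite[Section 3.3]{MY10}.

For $R\subset[m]$, let $\rho_R(\sigma)$ be obtained from a diagram of $\sigma$ by erasing the components outside $R$ and drawing them again as straight strands in front of the rest. This defines endomorphisms of $\SL(m)$ with $\rho_R\rho_{R'}=\rho_{R\cap R'}$. We put $\de_i=\rho_{[m]\setminus\{i\}}$.

\subsection{Invariants of type $f$}
An {\em $S$-crossing} of a diagram is a crossing both of whose branches lie in components indexed by $S$. Given $d$ crossings of a diagram of $\sigma$ and $U\subset[d]$, let $\sigma_U$ be the result of changing the crossings in $U$.

\begin{definition}
A map $v$ from $\SL(m)$ to an abelian group is {\em of type $f$} if
\[
\sum_{U\subset[d]}(-1)^{|U|}v(\sigma_U)=0
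\]
for every nonempty $S\subset[m]$ and every diagram with $d=f(S)$ marked $S$-crossings.
\end{definition}

\noindent
The same identity then holds for all $d\geq f(S)$. The condition for $S=[m]$ says that $v$ has finite degree $<f([m])$. Conditions involving only self-crossings go back to P.~Kirk and C.~Livingston~\cite{KL}, and their relation to self $C_k$-moves is noted in \cite[Remark 5.7]{Me}.

\subsection{Cubes in filtered groups}
A {\em filtration} of a group $\Gamma$ is a chain of subgroups $\Gamma=\Gamma_0\supset\Gamma_1\supset\cdots$ with $[\Gamma_a,\Gamma_b]\subset\Gamma_{a+b}$. For $g\in\Gamma$ and $B\subset[d]$, let $g^B$ be the function on subsets $U\subset[d]$ with value $g$ if $B\subset U$, and $1$ otherwise. Under pointwise multiplication, the functions $g^B$ with $g\in\Gamma_{|B|}$ generate a group $\Cub^d(\Gamma_\bullet)$. These are the cube groups of B.~Host and B.~Kra~\cite{HK}. The next lemma is standard; compare \cite[Appendix E]{GT}.

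\begin{lemma}\label{lem-normal}
List the subsets of $[d]$ in an order of nondecreasing size.
\begin{enumerate}
\item Each $c\in\Cub^d(\Gamma_\bullet)$ is uniquely an ordered product $\prod_B(g_B)^B$ with $g_B\in\Gamma_{|B|}$. If $c$ takes its values in a subgroup, then all $g_B$ lie in that subgroup.
\item The function $U\mapsto c(U)^{-1}c(U\cup\{d\})$ on subsets of $[d-1]$ belongs to $\Cub^{d-1}(\Gamma_{\bullet+1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $[g^B,h^{B'}]=[g,h]^{B\cup B'}$. Hence the generators belonging to any final segment of the list generate a normal subgroup, and the product expression exists. Evaluating at $U=B$ expresses $g_B$ by $c(B)$ and the $g_{B'}$ with $B'\subsetneq B$. This proves (1). The same identity shows that $\Cub^{d-1}(\Gamma_\bullet)$ normalizes $\Cub^{d-1}(\Gamma_{\bullet+1})$. So the cubes satisfying (2) form a subgroup, and it contains the generators.
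\end{proof}

Let $H$ be a finite nilpotent group of class $\leq\nu$ whose order is prime to $\nu!$. By M.~Lazard's inversion of the Baker--Campbell--Hausdorff formula (\cite{Lz}, \cite[Chapter 10]{Kh}), there is a group word $w$ such that $x+y=w(x,y)$ is an abelian group law on $H$, in which $rx=x^r$ for all $r\in\Z$. We denote this abelian group by $H^+$.

\begin{lemma}\label{lem-lazard}
Suppose that such a group $H$ is a subgroup of $\Gamma$, and that $\Gamma_d=1$. If $c\in\Cub^d(\Gamma_\bullet)$ takes its values in $H$, then $\sum_U(-1)^{|U|}c(U)=0$ in $H^+$.
\end{lemma}

\begin{proof}
The cubes with values in $H$ form a group $C$, which has $\prod_B|H\cap\Gamma_{|B|}|$ elements by Lemma~\ref{lem-normal}~(1). Since addition is given by a word, $C$ is closed under pointwise addition. So $C$ contains the sums $\sum_B(g_B)^B$ with $g_B\in H\cap\Gamma_{|B|}$. These sums are distinct by M\"obius inversion, and therefore exhaust $C$. The alternating sum of the values of such a function is $\pm g_{[d]}$, and $g_{[d]}\in\Gamma_d$ is trivial.
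\end{proof}

\section{Milnor invariants and $2n$-moves}

In this section we prove the invariance statements in Theorem~\ref{th-main} and the necessity of the condition on $n$.

\subsection{Invariance}
The following refines the theorem of D.~Bar-Natan~\cite{BN} and Lin~\cite{Lin} that Milnor invariants are of finite type.

\begin{proposition}\label{prop-milnor}
If $I$ is $f$-bounded, then $\mu(I)$ is of type $f$.
\end{proposition}

\begin{proof}
Take a diagram with $d=f(S)$ marked $S$-crossings. For $t\in\{0,1\}^d$, let $\sigma(t)$ be the string link in which the $j$th marked crossing is positive if $t_j=1$ and negative if $t_j=0$. It suffices to show that $\mu_{\sigma(t)}(I)$ is given by a polynomial in $t$ of degree $<d$.

We work in $\Z[t_1,\ldots,t_d]\langle\langle X_1,\ldots,X_m\rangle\rangle$. Define the {\em excess} of a monomial as its degree in the $X_i$ $(i\in S)$ minus its degree in the $t_j$. Let $\mathcal{R}$ (resp.\ $\mathcal{A}$) consist of the series all of whose monomials have excess $\geq0$ (resp.\ $\geq1$), and put $\mathcal{B}=\mathcal{A}+\Z\langle\langle X_1,\ldots,X_m\rangle\rangle$. Then $\mathcal{R}$ is a ring, $\mathcal{A}$ is an ideal of $\mathcal{R}$, and $\mathcal{B}$ is a subring. Each of $\mathcal{R}$, $\mathcal{B}$ and $1+\mathcal{A}$ is closed under inverting series with constant term $1$.

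Cut the diagram into arcs at the undercrossings and at both branches of each marked crossing. We run Milnor's algorithm with one modification. Let $a$ and $b$ be the incoming colors at the $j$th marked crossing, where $a$ is on the branch that passes under when the crossing is positive. Attach to the branches of $a$ and $b$, respectively, the factors
\[
1+t_j(b-1)\quad\text{and}\quad a^{-1}+t_j(1-a^{-1}).
\]
Substituting $t\in\{0,1\}^d$ gives the usual algorithm for $\sigma(t)$.

We claim that at each stage the colors on components in $S$ lie in $1+\mathcal{A}$, and all other colors lie in $\mathcal{B}$. This holds at the start. If it holds at some stage, then all factors lie in $\mathcal{R}$, because $t_j\mathcal{A}\subset\mathcal{R}$. The factors along a component outside $S$ lie in $\mathcal{B}$, because that component meets no marked crossing. The claim follows for the next stage.

The writhe correction for the $l$th component is a fixed power of $1+X_l$ times the product of $1+t_j((1+X_l)^{-2}-1)$ over its marked self-crossings. Hence $E(\lambda_l)$ is given by an element of $\mathcal{R}$ if $l\in S$, and of $\mathcal{B}$ if $l\notin S$. Let $I=j_1\ldots j_sl$. The degree of $X_{j_1}\cdots X_{j_s}$ in the $X_i$ $(i\in S)$ is $r_S(I)-1$ in the first case and $r_S(I)$ in the second. In both cases its coefficient has degree at most $\max\{0,r_S(I)-1\}<f(S)$ in $t$.
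\end{proof}

Choose two parallel strands of a string link, and let $\sigma_t$ $(t\in\Z)$ be obtained by inserting $t$ full twists in them. We call $(\sigma_t)$ a {\em twist family}. Every $2n$-move relates $\sigma_0$ and $\sigma_n$ in some twist family, and every crossing change relates $\sigma_0$ and $\sigma_1$ in some twist family. Changing one crossing of a full twist cancels that twist. Therefore, for any $t$ and $d$, the string links $\sigma_{t+|U|}$ $(U\subset[d])$ arise from a single diagram by changing $d$ crossings between the two strands.

\begin{proposition}\label{prop-inv}
Suppose that $\gcd(n,\nu(f)!)=1$, and let $v$ be of type $f$. Then $v$ is invariant under all $C^S_{f(S)}$-moves. It is invariant under $2n$-moves if and only if $nv$ is constant.
\end{proposition}

\begin{proof}
The difference of two tangles related by a $C_e$-move is an integral combination of alternating sums over $e$ crossing changes~\cite[Corollary 6.8]{H}. Applying this in the ball supporting a $C^S_{f(S)}$-move gives the first assertion.

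Put $\nu=\nu(f)$. For a twist family let $\varphi(t)=v(\sigma_t)$ and $D\varphi(t)=\varphi(t+1)-\varphi(t)$. The two strands lie in the union of some two components, so $D^{\nu+1}\varphi=0$. For $1\leq s\leq\nu$ the number $c_s=\frac1n\binom ns$ is an integer, since $s\binom ns=n\binom{n-1}{s-1}$ and $s$ is prime to $n$. Thus
\[
\varphi(t+n)-\varphi(t)=\sum_{s=1}^{\nu}\binom nsD^s\varphi(t)
=\Bigl(1+\sum_{s=2}^{\nu}c_sD^{s-1}\Bigr)(nD\varphi)(t).
\]
The operator in parentheses is invertible on the functions killed by $D^{\nu+1}$. So $\varphi$ has period $n$ if and only if $nD\varphi=0$. This holds for all twist families if and only if $nv$ is invariant under crossing changes, that is, constant.
\end{proof}

Since $\mu$-invariants are concordance invariants, Propositions~\ref{prop-milnor} and~\ref{prop-inv} show that condition (1) of Theorem~\ref{th-main} implies the ``only if'' parts of (2) and (3).

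\subsection{Necessity of the condition on $n$}

\begin{proposition}\label{prop-sharp}
If $\gcd(n,\nu(f)!)\neq1$, then there are indices $i\neq j$ and an $f$-bounded sequence $I$ such that $\mu_{A_{ij}^n}(I)\not\equiv0\pmod n$.
\end{proposition}

\begin{proof}
Choose a prime $p$ dividing $n$, and $i\neq j$, with $p+1\leq f(\{i,j\})$. Since $f$ is a bound, we can write $p+1=a+b$ with $1\leq a\leq f(\{i\})$ and $1\leq b\leq f(\{j\})$. The sequence $I$ consisting of $a$ copies of $i$ followed by $b$ copies of $j$ is $f$-bounded.

To compute $\mu(I)$ we may delete the other components. Then $\lambda_j=\alpha_j^{-n}u^n$, where $u$ is $\alpha_i\alpha_j$ or $\alpha_j\alpha_i$. Write $E(u)=1+Z$, so that $Z=X_i+X_j+(\text{a quadratic term})$. The monomial $X_i^aX_j^{b-1}$ begins with $X_i$, so it has the same coefficient in $E(\lambda_j)$ as in $(1+Z)^n$. As its degree is $p$, this coefficient is $\binom np$ plus an integral combination of the $\binom ns$ with $1\leq s<p$. Let $p^e$ be the largest power of $p$ dividing $n$. It divides these $\binom ns$. It does not divide $\binom np=\frac np\binom{n-1}{p-1}$, because $\binom{n-1}{p-1}\equiv\pm1\pmod p$.
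\end{proof}

\section{Claspers}

We now turn to the geometric tools, which come from Habiro's calculus~\cite{H}.

\subsection{Definitions and known results}
A {\em tree clasper} for $\sigma$ is an embedded disk made of {\em leaves}, {\em nodes} and {\em edges} in the pattern of a unitrivalent tree, which meets $\sigma$ transversely and only in the interiors of the leaves. It has {\em degree} $d$, or is a {\em $C_d$-tree}, if it has $d+1$ leaves. Unless stated otherwise, trees are {\em simple}, that is, each leaf meets $\sigma$ once. A {\em forest} $F$ is a disjoint union of trees, and $\sigma_F$ is the result of surgery along $F$. A $C_d$-move is surgery along a $C_d$-tree, and it is supported in a regular neighborhood of the tree. The {\em multidegree} of a tree is $(a_1,\ldots,a_m)$, where $a_i$ is the number of leaves on the $i$th component. An {\em $S$-tree} has all its leaves on components in $S$.

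We use the following known results. Habiro's calculus is valid for tangles in any compact oriented $3$-manifold. Statement (C1) is obtained by applying it in the exterior of the components outside $S$, and (C3) by applying it in $N$.

\begin{itemize}
\item[(C1)] String links related by $C_e^S$-moves are related by surgery along a forest of $S$-trees of degree $e$. Surgery along a possibly nonsimple $S$-tree of degree $\geq e$ is realized by $C_e^S$-moves, and it is trivial if some leaf misses the string link \cite[Section 3]{H}.
\item[(C2)] The quotient $\SL(m)/C_q$ is a finitely generated nilpotent group \cite[Theorem 5.4]{H}.
\item[(C3)] An {\em exchange} between disjoint trees $T_1,T_2$ is either a slide of a leaf of $T_1$ past an adjacent leaf of $T_2$, or a crossing change between an edge of $T_1$ and an edge of $T_2$. Let $T_1',T_2'$ be the result, and let $N$ be a regular neighborhood of the union of $T_1\cup T_2$ and an arc guiding the exchange. Then $\sigma_{T_1\cup T_2}$ is isotopic within $N$ to $\sigma_{T_1'\cup T_2'\cup Y}$, for a forest $Y\subset N$ of trees of degree $\geq\deg T_1+\deg T_2$ (\cite[Propositions 4.4 and 4.6]{H}, \cite[Lemma 2.2]{MY12}).
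\end{itemize}

Let $L_d(m)$ be the subgroup of $\SL(m)/C_{d+1}$ formed by the string links that are $C_d$-equivalent to $\one_m$. It is a finitely generated abelian group, written additively. It is generated by the classes $\langle T\rangle$ of $(\one_m)_T$ for $C_d$-trees $T$. Milnor invariants of length $\leq d$ vanish on it, and those of length $d+1$ are homomorphisms by~\eqref{eq-add}. The group $L_1(m)$ is free abelian on the $A_{ij}$, with the linking numbers as coordinates~\cite{MN}. Let $\oL_d(m)$ be the image of $L_d(m)$ in the quotient of $\SL(m)$ by $C_{d+1}$-moves and concordance.

\begin{itemize}
\item[(C4)] In $L_d(m)$, surgery along a forest of $C_d$-trees gives the sum of their classes. The class $\langle T\rangle$ is unchanged when an edge passes through a strand or an edge, and it changes sign when a half-twist is inserted in an edge. It is additive under splitting a leaf of a nonsimple tree, and it satisfies the IHX relation. See \cite[Section 3.2]{MY10}.
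\item[(C5)] Let $T_1,T_2$ be trees for $\one_m$ whose degrees add up to $d$. Suppose that exactly one strand meets both, and that it meets each of them once. Then the commutator of $(\one_m)_{T_1}$ and $(\one_m)_{T_2}$ equals $\pm\langle Y\rangle$ modulo $C_{d+1}$-moves, where $Y$ is obtained by replacing the two leaves on this strand with a node carrying one leaf \cite[Lemma 2.2]{MY12}.
\item[(C6)] For $d\geq2$, the image of $\langle T\rangle$ in $\oL_d(m)$ is unchanged when a leaf of $T$ slides past another leaf of $T$. Indeed, by the STU relation the difference is given by a connected clasper with a loop, and surgery along such a clasper preserves concordance. See \cite[Section 5]{MY10} and~\cite{CT,GL}.
\end{itemize}

\subsection{Some technical lemmas}\label{subsec-filtration}
Fix $q\geq1$ and put $K=\SL(m)/C_q$. For $S\subset[m]$, let $K_0^S=K$. For $e\geq1$, let $K_e^S$ be the kernel of the map from $K$ to the quotient of $\SL(m)$ by $C_q$-moves and $C_e^S$-moves. By (C1), each $\rho_R$ induces an endomorphism of $K$ that preserves every $K_e^S$.

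A forest $F$ for $\sigma$ can be isotoped off any given tree, keeping $\sigma$ fixed as a set. So if $\sigma'$ is $C_q$-equivalent to $\sigma$, we can {\em carry} $F$ through the moves to a forest $F'$ for $\sigma'$ with the same multidegrees. Corresponding subforests of $F$ and $F'$ then give $C_q$-equivalent string links.

\begin{lemma}[{cf.~\cite[Theorem 5.4]{H}}]\label{lem-filtration}
$K^S_\bullet$ is a filtration of $K$.
\end{lemma}

\begin{proof}
The subgroups are normal and decreasing. Carrying each $C_e^S$-move through the $C_q$-moves and using (C1), we can represent any element of $K_e^S$ $(e\geq1)$ by $(\one_m)_F$, where $F$ is a forest of $S$-trees of degree $e$. Take two such forests $F,F'$ of degrees $a,b$. Translating $F$ vertically through $F'$ turns $(\one_m)_F*(\one_m)_{F'}$ into $(\one_m)_{F'}*(\one_m)_F$ by finitely many exchanges between a tree of $F$ and a tree of $F'$. By (C3), these are realized by $C^S_{a+b}$-moves.
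\end{proof}

The next lemma is a relative and noncommutative form of \cite[Proposition 6.10]{H}.

\begin{lemma}\label{lem-cube}
For a diagram of $\sigma$ with $d$ marked $S$-crossings, the function $U\mapsto[\sigma_U]$ belongs to $\Cub^d(K^S_\bullet)$.
\end{lemma}

\begin{proof}
By a {\em labeled forest} we mean a forest $F$ of $S$-trees for $\one_m$ in which each tree $T$ has a label $B(T)\subset[d]$ with $|B(T)|\leq\deg T$. Let $c_F(U)\in K$ be the result of surgery along the trees with $B(T)\subset U$.

The marked crossing changes are surgeries along $S$-trees of degree $1$, which we label $\{1\},\ldots,\{d\}$. Choose $\tau$ such that $\sigma*\tau$ is $C_q$-equivalent to $\one_m$, and carry these trees to $\one_m$. We get a labeled forest $F$ with $[\sigma_U]=c_F(U)[\sigma]$. Constant functions are cubes, so it suffices to prove that $c_F$ is a cube for every labeled forest $F$.

Two operations preserve $c_F$. The first is to discard a tree of degree $\geq q$, and we do so whenever one appears. The second is to perform an exchange between trees $T_1,T_2$ and to add the forest $Y$ of (C3), with all its trees labeled $B(T_1)\cup B(T_2)$. Here $N$ is chosen to miss the other trees and the components outside $S$, so the result is again a labeled forest. If $U$ contains both labels, then $c_F(U)$ is unchanged by (C3). Otherwise $Y$ and at least one of $T_1,T_2$ are absent, and the exchange is an isotopy.

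Fix a tree $T$ of $F$. We show by induction on $e$ that, using isotopies and exchanges with $T$, we can reach the following position:
\begin{itemize}
\item[$(*_e)$] $T$ lies below the level $1/2$, and all other trees of degree $<e$ lie above it.
\end{itemize}
An isotopy gives $(*_1)$. Assume $(*_e)$ with $e<q$.

Let $N_r$ be the number of pairs consisting of a leaf of $T$ and a lower leaf, on the same strand, of another tree of degree $r$. If there is such a pair, then there is an adjacent one, and the other tree has degree $r\geq e$. Slide its leaf up past the leaf of $T$. This lowers $N_r$ by one and creates only trees of degree $>r$. So $(*_e)$ persists, and $(N_1,\ldots,N_{q-1})$ decreases lexicographically. After finitely many steps, the leaves of $T$ are the lowest ones on every strand.

Now push the union of the trees of degree $\leq e$ other than $T$ vertically upward, until it lies above the level $1/2$. No leaf passes a leaf of $T$. In general position, this motion consists of ambient isotopies preserving $\one_m$ and $T$, and finitely many edge crossing changes between $T$ and trees of degree $e$. These create only trees of degree $>e$. The other trees of degree $>e$ are moved along by the ambient isotopies and kept off the arcs guiding the crossing changes. We reach $(*_{e+1})$.

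In position $(*_q)$ we have $c_F=g^{B(T)}c_{F'}$, where $g=[(\one_m)_T]\in K^S_{|B(T)|}$ and $F'$ is the labeled forest above the level $1/2$. Compared with $F$, the forest $F'$ has lost $T$ and has gained only trees of degree $>\deg T$. So the lemma follows by lexicographic induction on the numbers of trees of degrees $1,\ldots,q-1$.
\end{proof}

\begin{lemma}\label{lem-pair}
Let $i\neq j$ and $x\in K$. If $\de_i(x)=\de_j(x)=1$, or if $x=\rho_{\{i\}}(x)$, then $x\in K_1^{\{i,j\}}$.
\end{lemma}

\begin{proof}
In the second case $x$ is a local knot on the $i$th strand, and self-crossing changes undo it. In the first case, represent $x$ by $\sigma$. The components other than the $i$th and $j$th form a string link that is $C_q$-equivalent to the trivial one. Performing these moves on $\sigma$, we may assume that those components are straight.

Up to $\{i,j\}$-crossing changes, such a string link is determined by the homotopy classes, relative to endpoints, of its $i$th and $j$th components in the complement of the straight ones. These classes are the same for $\sigma$ and for $\de_j(\sigma)*\de_i(\sigma)$. Hence $x\equiv\de_j(x)\de_i(x)=1$ modulo $K_1^{\{i,j\}}$.
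\end{proof}

\subsection{Trees with repeated indices}
Let $M_d\subset L_d(d+1)$ be generated by the classes of the $C_d$-trees that meet each of the $d+1$ strands once. Its structure is well known; we record it in the form that we need. For an ordering $J=j_1\ldots j_ds$ of $[d+1]$, put
\[
b_J=[\ldots[[A_{sj_1},A_{sj_2}],A_{sj_3}],\ldots,A_{sj_d}].
\]

\begin{lemma}\label{lem-basis}
Fix $j_1$ and $s$. The classes of the corresponding braids $b_J$ form a basis of $M_d$, and the invariants $\mu(J)$ form the dual basis up to signs.
\end{lemma}

\begin{proof}
By (C4), $M_d$ is generated by linear trees whose ends lie on the strands $j_1$ and $s$. Up to sign, the class of such a tree is determined by the order $J$ of its leaves along the tree. By (C5), Lemma~\ref{lem-filtration} and induction on the length of the commutator, this class is $\pm[b_J]$. The degree $d$ part of $E(\lambda_s)$ for $b_J$, with $X_s$ set to $0$, is $\pm[\ldots[X_{j_1},X_{j_2}],\ldots,X_{j_d}]$. Its only monomial beginning with $X_{j_1}$ is $X_{j_1}\cdots X_{j_d}$. This gives the duality, and hence the independence.
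\end{proof}

A {\em window} is a ball $N\subset\mathbb{D}^2\times[0,1]$ with an identification of $(N,N\cap\one_m)$ with $(\mathbb{D}^2\times[0,1],\one_{d+1})$ that preserves the orientations of the ball and of the strands. A regular neighborhood of any $C_d$-tree is a window. By (C1) and (C4), inserting string links into a window induces a homomorphism $\Phi:L_d(d+1)\to L_d(m)$.

Let $a\in\Z_{\geq0}^m$ have sum $d+1$, and put $a!=a_1!\cdots a_m!$. Let $\kappa:[d+1]\to[m]$ be the nondecreasing map that takes the value $i$ exactly $a_i$ times. Choose a window whose $j$th strand lies in the component $\kappa(j)$, and let $\Phi_a$ be the resulting homomorphism. Cabling was used in~\cite{M57,FY} to reduce repeated indices to distinct ones. The next lemma shows that, up to concordance, $\Phi_a$ undoes cabling at the cost of a factor $a!$.

\begin{lemma}\label{lem-transfer}
Let $d\geq2$. There is a homomorphism $\Psi_a:L_d(m)\to M_d$ with the following properties, where $T$ is any $C_d$-tree for $\one_m$.
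\begin{enumerate}
\item $\mu_{\Psi_a(x)}(J)=\mu_x(\kappa(J))$ for every ordering $J$ of $[d+1]$.
\item If the multidegree of $T$ is not $a$, then $\Psi_a\langle T\rangle=0$.
\item If the multidegree of $T$ is $a$, then $\Phi_a\Psi_a\langle T\rangle=a!\,\langle T\rangle$ in $\oL_d(m)$.
\end{enumerate}
Moreover, if all leaves of $T$ lie on one component, then $2\langle T\rangle=0$ in $\oL_d(m)$.
\end{lemma}

\begin{proof}
Replace the $i$th component of a string link by $a_i$ zero-framed parallel copies, for each $i$. Surgery along a tree of degree $\geq2$ preserves zero framings, so it commutes with this operation, the tree becoming possibly nonsimple. By (C1) we get a homomorphism $L_d(m)\to L_d(d+1)$. It satisfies the formula in (1) by Milnor's cabling theorem \cite[Theorem 7]{M57} applied to the closures; there is no indeterminacy, since all shorter invariants vanish.

Let $\Psi_a$ be this homomorphism followed by $\prod_{j=1}^{d+1}(1-\de_j)$. By (C1) and (C4), $\de_j$ kills the class of a tree meeting the $j$th strand and fixes the class of any other tree. So the product fixes the generators of $M_d$ and kills all other trees. It preserves $\mu(J)$, which vanishes on the image of each $\de_j$. This proves (1).

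By splitting leaves, we see that $\Psi_a\langle T\rangle$ is the sum of the classes of the trees $\widetilde T\subset T$ obtained by shrinking each leaf around one of the parallel strands, in such a way that every strand is used exactly once. There are $a!$ such trees if $T$ has multidegree $a$, and none otherwise. This proves (2).

Orient the disk $T$. Define its {\em diagram} to be the underlying abstract tree, together with the cyclic orders at the nodes and, at each leaf, the index of the component and the sign of the intersection. Suppose that two oriented trees have isomorphic diagrams. After sliding leaves past each other and an isotopy, their leaves and nodes coincide as oriented disks. Their edges then differ by crossing changes and full twists. By (C4) and (C6), they have the same class in $\oL_d(m)$. Each $\widetilde T$, once inserted in the window, has the same diagram as $T$. This proves (3).

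Finally, suppose that all leaves lie on one component. Some node is adjacent to two leaves. After inserting a half-twist if necessary, these leaves have the same sign. Inserting half-twists in the three edges at this node reverses its cyclic order and replaces $\langle T\rangle$ by $-\langle T\rangle$. The new diagram is isomorphic to the old one, by interchanging the two leaves. Hence $\langle T\rangle=-\langle T\rangle$ in $\oL_d(m)$.
\end{proof}

\section{Proofs of Theorems~\ref{th-self} and~\ref{th-main}}

Fix $f$ and $n$, and take $q=f([m])$ in Section~\ref{subsec-filtration}. Let $G$ and $\oG$ be the quotients of $\SL(m)$ by $(2n+f)$-equivalence and $(2n+f)$-concordance, respectively. Both are quotients of $K$, hence nilpotent groups. Let $G_e^S$ be the image of $K_e^S$ in $G$. Then $G^S_\bullet$ is a filtration, and
\begin{equation}\label{eq-top}
G^S_{f(S)}=1.
\end{equation}
Each $\rho_R$ sends a $2n$-move to a $2n$-move or an isotopy, and similarly for $C_e^S$-moves. So it induces an endomorphism of $G$ that preserves these filtrations. We write $G_d$ for $G_d^{[m]}$ and $\oG_d$ for its image in $\oG$. Thus $G_1=G$ and $G_q=1$.

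The first half of the next lemma adapts the argument of \cite[Lemma 5.2]{MWY}.

\begin{lemma}\label{lem-kill}
For every $C_d$-tree $T$, the natural surjection $L_d(m)\to G_d/G_{d+1}$ kills $n\langle T\rangle$. It kills $\langle T\rangle$ if the multidegree of $T$ is not $f$-bounded. In particular, $G$ is finite and its order divides a power of $n$.
\end{lemma}

\begin{proof}
Use a neighborhood of $T$ as a window. By Lemma~\ref{lem-basis}, $\langle T\rangle$ is an integral combination of classes $\Phi[b_J]$, and we are free to choose the last index $s$ of $J$.

Commutators of length $d$ are multilinear modulo longer ones. So $n[b_J]$ is represented by the braid obtained from $b_J$ by replacing $A_{sj_1}$ with $A_{sj_1}^n$. This braid is trivialized by $2n$-moves, which proves the first assertion.

Suppose that more than $f(S)$ leaves of $T$ lie on components in $S$. Let $S'$ be the set of corresponding strands of the window, and choose $s\in S'$. At least $f(S)$ of the entries $A_{sj}$ of $b_J$ have $j\in S'$, and each of these is trivialized by an $S'$-crossing change. By Lemma~\ref{lem-filtration} for $\SL(d+1)/C_{d+1}$, the braid $b_J$ is trivialized by $C_{d+1}$-moves and $C^{S'}_{f(S)}$-moves. In the window the latter are $C^S_{f(S)}$-moves. This proves the second assertion. The last one follows because each $L_d(m)$ is finitely generated.
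\end{proof}

\begin{lemma}\label{lem-graded}
Suppose that $\gcd(n,\nu(f)!)=1$. If $x\in L_d(m)$ satisfies $\mu_x(I)\equiv0\pmod n$ for all $f$-bounded $I$ of length $d+1$, then $x$ vanishes in $\oG_d/\oG_{d+1}$.
\end{lemma}

\begin{proof}
For $d=1$ we have $x=\sum_{i<j}\mu_x(ij)[A_{ij}]$, and Lemma~\ref{lem-kill} applies to each term. Let $d\geq2$, and write $x=\sum_ax_a$, where $x_a$ is a combination of trees of multidegree $a$. The map to $\oG_d/\oG_{d+1}$ factors through $\oL_d(m)$. By Lemma~\ref{lem-kill}, it kills $nx_a$, and it kills $x_a$ unless $a$ is $f$-bounded. So let $a$ be $f$-bounded. It suffices to show that some integer prime to $n$ annihilates the image of $x_a$.

If $a=(d+1)e_i$, then $3\leq d+1\leq f(\{i\})\leq\nu(f)+1$, so $n$ is odd. By Lemma~\ref{lem-transfer}, $2x_a=0$ in $\oL_d(m)$.

If $a$ is mixed, then for each $i$ there is $j\neq i$ with $a_i<a_i+a_j\leq f(\{i,j\})$. Hence $a!$ is prime to $n$. By Lemmas~\ref{lem-transfer}~(1) and~\ref{lem-basis}, $\Psi_a(x)=ny$ for some $y\in M_d$. Then Lemma~\ref{lem-transfer}~(2) and (3) give $a!\,x_a=n\Phi_a(y)$ in $\oL_d(m)$, and the right-hand side vanishes in $\oG_d/\oG_{d+1}$.
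\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th-main}$]
The braid $A_{ij}^n$ is trivialized by one $2n$-move. So if (1) fails, then (2) and (3) fail by Propositions~\ref{prop-sharp} and~\ref{prop-milnor}. Assume (1). By Section~3, only the ``if'' parts of (2) and (3) remain.

\smallskip
{\em Proof of} (2). Suppose that $\mu_\sigma(I)\equiv\mu_{\sigma'}(I)\pmod n$ for all $f$-bounded $I$. We show by induction that $[\sigma']^{-1}[\sigma]\in\oG_d$ for all $d$, the case $d=1$ being trivial. Suppose that $\sigma$ is $(2n+f)$-concordant to $\sigma'*\omega$, where $\omega$ is $C_d$-equivalent to $\one_m$. By invariance and~\eqref{eq-add}, $\mu_\omega(I)\equiv0\pmod n$ for all $f$-bounded $I$ of length $d+1$. So $[\omega]\in\oG_{d+1}$ by Lemma~\ref{lem-graded}. Since $\oG_q=1$, we conclude that $[\sigma]=[\sigma']$ in $\oG$.

\smallskip
{\em Proof of} (3). The class of $G$ may be too large for Lazard's theorem. We therefore decompose the elements of $G$ into pieces that lie in subgroups of class $\leq\nu(f)$.

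For each nonempty $R\subset[m]$ we define a map $w_R:G\to G$. If $R=\{i\}$, choose any $j\neq i$ and put $w_R=\rho_R$. If $|R|\geq2$, choose distinct $i,j\in R$ and put
\begin{equation}\label{eq-w}
w_R(g)=\rho_R(g)\,\rho_{R\setminus\{i\}}(g)^{-1}\,\rho_{R\setminus\{i,j\}}(g)\,\rho_{R\setminus\{j\}}(g)^{-1}.
\end{equation}
By induction on $|R|$, each $\rho_R(g)$ is a fixed word in the elements $w_{R'}(g)$ with $R'\subset R$. In particular, $g$ is a fixed word in the $w_R(g)$.

The expression~\eqref{eq-w}, formed in $K$, is killed by $\de_i$ and by $\de_j$. So by Lemma~\ref{lem-pair}, in both cases $w_R$ takes its values in $H_R=G_1^{\{i,j\}}$. By~\eqref{eq-top}, this group has class at most $f(\{i,j\})-1\leq\nu(f)$. By Lemma~\ref{lem-kill}, it is finite of order prime to $\nu(f)!$. Hence the abelian group $H_R^+$ is defined, and we obtain invariants
\[
u_R:\SL(m)\longrightarrow H_R^+,\qquad u_R(\sigma)=w_R([\sigma]),
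\]
which together determine $[\sigma]\in G$.

Take a diagram with $d=f(S)$ marked $S$-crossings. By Lemma~\ref{lem-cube}, $U\mapsto[\sigma_U]$ lies in $\Cub^d(G^S_\bullet)$. This group is preserved by every $\rho_{R'}$, so it also contains $U\mapsto w_R([\sigma_U])$. By Lemma~\ref{lem-lazard} and~\eqref{eq-top}, $\sum_U(-1)^{|U|}u_R(\sigma_U)=0$. Thus $u_R$ is of type $f$.

By construction $u_R$ is invariant under $2n$-moves, and $u_R(\one_m)=0$. Proposition~\ref{prop-inv} therefore gives
\begin{equation}\label{eq-torsion}
nu_R=0.
\end{equation}
So $u_R$ takes its values in a finite $\Z/n$-module. The homomorphisms $\chi$ from this module to $\Z/n$ separate its points, and each $\chi\circ u_R$ is of type $f$. Hence two string links that share all $\Z/n$-valued invariants of type $f$ share all $u_R$, and are equal in $G$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th-self}$]
Take $f(S)=k|S|$. Then $\nu(f)=2k-1$, and $I$ is $f$-bounded if and only if $r(I)\leq k$. The moves for $|S|=1$ are the self $C_k$-moves. An $S$-tree of degree $k|S|$ has at least $k+1$ leaves on one component, and surgery along such a tree is realized by self $C_k$-moves \cite[Lemma 1.2]{FY}. So Theorem~\ref{th-main} gives the result.
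\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor-group}$]
The group $G$ is finite and nilpotent. It is generated by the elements $w_R(g)$, and these satisfy $w_R(g)^n=1$ by~\eqref{eq-torsion}.

For $a$ with sum $d+1$, let $Z_a$ be the free abelian group on the sequences in which each index $i$ occurs $a_i$ times. Let $\mu_a:L_d(m)\to Z_a$ list the corresponding Milnor invariants, and let $\Lambda_a$ be its image. The map $\mu_a$ vanishes on trees of other multidegrees (by Lemma~\ref{lem-transfer} when $d\geq2$), and it is zero unless $a$ is mixed. By invariance and Lemma~\ref{lem-graded},
\[
\oG_d/\oG_{d+1}\cong\bigoplus_a\Lambda_a/(\Lambda_a\cap nZ_a),
\]
where $a$ runs over the mixed $f$-bounded vectors with sum $d+1$.

We claim that $\Lambda_a\cap nZ_a=n\Lambda_a$. This is clear for $d=1$. Let $d\geq2$ and $\mu_a(x)=nz$. As in Lemma~\ref{lem-graded}, we have $\Psi_a(x)=ny$ and $a!\,x_a=n\Phi_a(y)$ in $\oL_d(m)$. Applying $\mu_a$ gives $a!\,z\in\Lambda_a$. Since $nz\in\Lambda_a$ and $a!$ is prime to $n$, we get $z\in\Lambda_a$, as claimed.

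It remains to find the rank of $\Lambda_a$, which is $1$ for $d=1$. Let $\mathfrak{L}=\bigoplus_d\mathfrak{L}_d$ be the free Lie algebra over $\mathbb{Q}$ on $X_1,\ldots,X_m$. For $d\geq2$, the invariants of length $d+1$ of an element of $L_d(m)$ are the coefficients of a tensor $\sum_iX_i\otimes\lambda_i\in\mathfrak{L}_1\otimes\mathfrak{L}_d$. These tensors span the kernel of the bracket $\mathfrak{L}_1\otimes\mathfrak{L}_d\to\mathfrak{L}_{d+1}$ \cite{HMa,CST14}. The bracket is onto and preserves multidegrees. So $\Lambda_a$ has rank $\sum_iW(a-e_i)-W(a)$, a formula that also holds for $d=1$.
\end{proof}

\begin{remark}
Concordance cannot in general be omitted from Theorem~\ref{th-self}~(1). For $k\geq3$, the $z^2$-coefficient of the Conway polynomial of the first component is a $k$-repeating invariant, since it has degree $2$. Hence, for $n>1$ prime to $(2k-1)!$, a local trefoil cannot be removed by $2n$-moves and self $C_k$-moves, although all its Milnor invariants vanish.
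\end{remark}

\section{Links in $S^3$}

We finish with ordered oriented links. A $2n$-move or a $C_e^S$-move on a link is supported near a $1$-complex, so it can be pushed off a disk along which the link is cut open into a string link. Consequently, a sequence of such moves starting from the closure of $\sigma$ lifts to a sequence of moves of the same kinds starting from $\sigma$; see \cite[Lemma 2.5]{HL} and \cite[Lemma 6.1]{MWY}.

\begin{proof}[Proof of Corollary~$\ref{cor-trivial}$]
The ``if'' part follows from Theorem~\ref{th-main} by taking closures. For the converse, consider the condition that $n$ divides $\mu_\sigma(I)$ for all $f$-bounded $I$. Let $\Delta_\sigma(I)$ be Milnor's indeterminacy, the greatest common divisor of the $\mu_\sigma(J)$ for the cyclic permutations $J$ of proper subsequences of $I$. These $J$ are $f$-bounded when $I$ is. So the condition says that $n$ divides $\gcd(\Delta_\sigma(I),\mu_\sigma(I))$ for all $f$-bounded $I$. These numbers are concordance invariants of the closure~\cite{HL,S,Casson}. By lifting moves and using Theorem~\ref{th-main}, the condition is also preserved by $2n$-moves and $C^S_{f(S)}$-moves on the closure. It holds for the trivial link, and the corollary follows.
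\end{proof}

\begin{lemma}\label{lem-finite}
Let $Q$ be a finite quotient group of $\SL(m)/C_q$, and let $n=|Q|^q$. Then $2n$-move equivalent string links have the same image in $Q$.
\end{lemma}

\begin{proof}
Let $g(t)\in Q$ be the image of $\sigma_t$ for a twist family, and put $\partial g(t)=g(t)^{-1}g(t+1)$. By Lemma~\ref{lem-cube}, $U\mapsto g(t+|U|)$ is a $q$-dimensional cube for the image of $K^{[m]}_\bullet$. Applying Lemma~\ref{lem-normal}~(2) $q$ times gives $\partial^qg=1$.

Now let $h:\Z\to Q$ be any function such that $\partial h$ has period $N$. Then $h(t+N)h(t)^{-1}$ does not depend on $t$, so $h$ has period $N|Q|$. By induction, $g$ has period $|Q|^q$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th-fox}$]
Fix $q$. The finitely generated nilpotent group $K=\SL(m)/C_q$ is residually finite. So the case of string links follows from Lemma~\ref{lem-finite}.

For links we use two known theorems. The first is due to Habegger and Meilhan~\cite{HMe}. The Habegger--Lin action of $2m$-component string links on $m$-component ones induces an action of $\widetilde K=\SL(2m)/C_q$ on $K$, and two string links have $C_q$-equivalent closures if and only if their classes lie in one orbit of the stabilizer $P$ of $[\one_m]$. For this action $\iota(\sigma)\cdot[\one_m]=[\sigma]$, where $\iota(\sigma)\in\widetilde K$ is obtained by placing $m$ trivial strands beside $\sigma$. The second is due to J.~C.~Lennox and J.~S.~Wilson~\cite{LW}. In a polycyclic group, the product of two subgroups is closed in the profinite topology, and hence so is every double coset.

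Let $L$ and $L'$ be the closures of $\sigma$ and $\sigma'$, and suppose that they are $2n$-move equivalent for every $n$. Lifting the moves, we find for each $n$ a string link $\tau_n$ with closure $L'$ that is $2n$-move equivalent to $\sigma$. By the first theorem, $\iota(\tau_n)\in P\iota(\sigma')P$. By Lemma~\ref{lem-finite} for $2m$ components, in each finite quotient of $\widetilde K$ the element $\iota(\sigma)$ has the same image as some $\iota(\tau_n)$. By the second theorem, $\iota(\sigma)\in P\iota(\sigma')P$. Hence $[\sigma]\in P\cdot[\sigma']$, and $L$ is $C_q$-equivalent to $L'$.

Finally, $C_{km}$-equivalence implies self $C_k$-equivalence by \cite[Lemma 1.2]{FY}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMY} B.~Audoux, J.-B.~Meilhan and A.~Yasuhara, {\em $k$-reduced groups and Milnor invariants}, arXiv preprint.

\bibitem{BN} D.~Bar-Natan, {\em Vassiliev homotopy string link invariants}, J. Knot Theory Ramifications {\bf 4} (1995).

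\bibitem{Casson} A.~J.~Casson, {\em Link cobordism and Milnor's invariant}, Bull. London Math. Soc. {\bf 7} (1975).

\bibitem{CST14} J.~Conant, R.~Schneiderman and P.~Teichner, {\em Milnor invariants and twisted Whitney towers}, J. Topol. {\bf 7} (2014).

\bibitem{CST} J.~Conant, R.~Schneiderman and P.~Teichner, {\em Clasper concordance, Whitney towers and repeating Milnor invariants}, arXiv:2005.05381.

\bibitem{CT} J.~Conant and P.~Teichner, {\em Grope cobordism of classical knots}, Topology {\bf 43} (2004).

\bibitem{FY} T.~Fleming and A.~Yasuhara, {\em Milnor's invariants and self $C_k$-equivalence}, Proc. Amer. Math. Soc. {\bf 137} (2009).

\bibitem{Fox} R.~H.~Fox, {\em Congruence classes of knots}, Osaka Math. J. {\bf 10} (1958).

\bibitem{GL} S.~Garoufalidis and J.~Levine, {\em Concordance and 1-loop clovers}, Algebr. Geom. Topol. {\bf 1} (2001).

\bibitem{G} M.~N.~Goussarov, {\em Variations of knotted graphs. The geometric technique of $n$-equivalence}, Algebra i Analiz {\bf 12} (2000).

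\bibitem{GT} B.~Green and T.~Tao, {\em Linear equations in primes}, Ann. of Math. {\bf 171} (2010).

\bibitem{HL} N.~Habegger and X.-S.~Lin, {\em The classification of links up to link-homotopy}, J. Amer. Math. Soc. {\bf 3} (1990).

\bibitem{HMa} N.~Habegger and G.~Masbaum, {\em The Kontsevich integral and Milnor's invariants}, Topology {\bf 39} (2000).

\bibitem{HMe} N.~Habegger and J.-B.~Meilhan, {\em On the classification of links up to finite type}, in: Topology and Physics, Nankai Tracts Math. {\bf 12}, World Scientific, 2008; arXiv:0804.3548.

\bibitem{H} K.~Habiro, {\em Claspers and finite type invariants of links}, Geom. Topol. {\bf 4} (2000).

\bibitem{HK} B.~Host and B.~Kra, {\em Nonconventional ergodic averages and nilmanifolds}, Ann. of Math. {\bf 161} (2005).

\bibitem{Kh} E.~I.~Khukhro, {\em $p$-Automorphisms of finite $p$-groups}, Cambridge University Press, 1998.

\bibitem{KL} P.~Kirk and C.~Livingston, {\em Vassiliev invariants of two component links and the Casson--Walker invariant}, Topology {\bf 36} (1997).

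\bibitem{Lz} M.~Lazard, {\em Sur les groupes nilpotents et les anneaux de Lie}, Ann. Sci. \'Ecole Norm. Sup. {\bf 71} (1954).

\bibitem{LW} J.~C.~Lennox and J.~S.~Wilson, {\em On products of subgroups in polycyclic groups}, Arch. Math. {\bf 33} (1979).

\bibitem{Lin} X.-S.~Lin, {\em Power series expansions and invariants of links}, in: Geometric Topology (Athens, GA, 1993), Amer. Math. Soc., 1997.

\bibitem{Ma} G.~Massuyeau, {\em Finite-type invariants of $3$-manifolds and the dimension subgroup problem}, J. London Math. Soc. {\bf 75} (2007).

\bibitem{MY10} J.-B.~Meilhan and A.~Yasuhara, {\em Characterization of finite type string link invariants of degree $<5$}, Math. Proc. Cambridge Philos. Soc. {\bf 148} (2010); arXiv:0904.1527.

\bibitem{MY12} J.-B.~Meilhan and A.~Yasuhara, {\em Milnor invariants and the HOMFLYPT polynomial}, Geom. Topol. {\bf 16} (2012).

\bibitem{Me} S.~A.~Melikhov, {\em Topological isotopy and finite type invariants}, arXiv:2406.09331.

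\bibitem{M54} J.~Milnor, {\em Link groups}, Ann. of Math. {\bf 59} (1954).

\bibitem{M57} J.~Milnor, {\em Isotopy of links}, in: Algebraic Geometry and Topology, Princeton University Press, 1957.

\bibitem{MWY} H.~A.~Miyazawa, K.~Wada and A.~Yasuhara, {\em Classification of string links up to $2n$-moves and link-homotopy}, Ann. Inst. Fourier {\bf 71} (2021); numbering as in arXiv:1902.06079.

\bibitem{MWY2} H.~A.~Miyazawa, K.~Wada and A.~Yasuhara, {\em Milnor invariants, $2n$-moves and $V^n$-moves for welded string links}, arXiv:1903.00347.

\bibitem{MN} H.~Murakami and Y.~Nakanishi, {\em On a certain move generating link-homology}, Math. Ann. {\bf 284} (1989).

\bibitem{S} J.~Stallings, {\em Homology and central series of groups}, J. Algebra {\bf 2} (1965).

\bibitem{Y} A.~Yasuhara, {\em Classification of string links up to self delta-moves and concordance}, Algebr. Geom. Topol. {\bf 9} (2009).

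\end{thebibliography}

\end{document}
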